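\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NIM}{\operatorname{NIM}}
\newcommand{\Pset}{\mathcal P}
\newcommand{\Nset}{\mathcal N}
\newcommand{\Zge}{\mathbb Z_{\ge0}}
\let\ld\lambda
\setlist[enumerate]{itemsep=.3em,topsep=.5em}

\title{Computing the Remoteness Function of Exact and Symmetric $\NIM$:\\
the Bound $n\leq 3k$ Is Sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the number of piles at which computing the Smith remoteness function
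of Exact $\NIM(n,k)$ becomes hard. In this game each move takes tokens from
exactly $k$ of the $n$ piles. Gurvich, Naumova, Parfenov, and Vyalyi recently
gave a formula and a polynomial algorithm for $n\leq3k$, and asked about larger
$n$. We prove that, with $k$ part of the input, computing the remoteness and
finding an optimal move are NP-hard already for $n=3k+1$.
\newline
We also determine all symmetric games to which their formula extends. Suppose
that the number of piles decreased by a move must belong to a set $D$ with least
element $p$ and greatest element $q$, and let $n\geq p+q$. The formula is valid
if and only if consecutive elements of $D$ differ by at most $p$ and
$n\leq p+2q$. For all these games, the P-positions, the remoteness, and optimal
moves are computable in polynomial time. Exact $\NIM(n,k)$ is the case
$D=\{k\}$.
\end{abstract}

\section{Introduction and background}

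\subsection{Outcomes and the Smith remoteness function}

All games in this paper are impartial, and a player who cannot move loses.
A position is an N-position if the player to move can force a win, and a
P-position otherwise. Smith's \emph{remoteness} $R(x)$~\cite{S66} is the number
of moves played from $x$ if the winner tries to finish early and the loser tries
to finish late. It is even exactly on the P-positions. A move is \emph{optimal}
if it lowers the remoteness by one.

In a \emph{conjunctive compound} of games, a player has to move in all components
at once. Smith showed that the remoteness of the compound is the least remoteness
of a component; see also~\cite[Section~1.4]{BGMV24}.

\subsection{Related work}

Bouton~\cite{B02} solved Nim by writing the piles in binary. Moore~\cite{M10}
did the same for the game in which a move decreases between $1$ and $k$ piles.
Boros, Gurvich, Makino, and Vyalyi~\cite{BGMV24} found the remoteness of the
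P-positions of Moore's game. For its N-positions they gave a polynomial algorithm
when $k$ or $n-k$ is fixed, and proved NP-hardness in general by a reduction from
Vertex Cover.

Moore's game and Exact Nim are both \emph{symmetric}: whether a move is legal
depends only on the number of piles it decreases. The set $D$ of permitted numbers
is called the \emph{spectrum}. Put $p=\min D$ and $q=\max D$. Boros, Gurvich, Ho,
Makino, and Mur\v{s}i\v{c}~\cite[Theorem~2]{BGHMM19} proved that the hypergraph of
a symmetric game is minimally transversal-free if and only if $n=p+q$ and
consecutive elements of $D$ differ by at most $p$. The Sprague--Grundy function of
these games is computed in~\cite{BGHMM19}, and their remoteness in~\cite{BGMV24}.
For Exact Nim this is the case $n=2k$, treated earlier in~\cite{BGHMM18}.

The closest work is that of Gurvich, Naumova, Parfenov, and
Vyalyi~\cite{GNPV26}. They introduced the rank $b(x)$ and the capacity $A(x)$ of a
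position. For Exact $\NIM(n,k)$ with $2k\leq n\leq3k$ they proved that $R(x)=2b(x)$
if $A(x)<k$, and $R(x)=2b(x)+1$ otherwise. They computed both parameters in
polynomial time and asked whether a comparable description exists for $n>3k$.
We know of no earlier hardness result for Exact Nim.

The recent remoteness formulas in~\cite{GN26,SX26} concern Exact Slow Nim, a
different game in which every chosen pile loses a single token.

\subsection{Our contribution}

We show that the range $n\leq3k$ cannot be enlarged by even one pile. For
$n=3k+1$, with $k$ part of the input, it is NP-hard to compute the remoteness, to
find an optimal move, and to determine the winner of a conjunctive compound of two
positions (Corollary~\ref{cor:exact}). Hence, unless $\mathsf P=\mathsf{NP}$, no
polynomial-time computable formula gives the remoteness for $n=3k+1$ and all $k$.
In this sense the question of~\cite{GNPV26} has a negative answer.

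We also extend the main theorem of~\cite{GNPV26} to symmetric games, with
necessary and sufficient conditions. The formula holds exactly for the spectra
found in~\cite{BGHMM19}, and exactly in the range $p+q\leq n\leq p+2q$
(Theorem~\ref{thm:formula}). For instance, this gives the remoteness of every
position of Moore's game with at most $2k+1$ piles. The hardness result is proved
in the symmetric setting as well, at $n=p+2q+1$ (Theorem~\ref{thm:complexity}).

Rank, capacity, normalization, and saturation are taken from~\cite{GNPV26}, as is
the plan of the proof of the formula. We indicate below which steps are adapted
from that paper. The new step is an exchange argument for winning moves that
change fewer than $q$ piles.

As in~\cite{BGMV24}, our reduction encodes the edges of a graph by binary columns.
The reduction in~\cite{BGMV24} relies on Moore's description of the P-positions.
No such description is known for Exact $\NIM(3k+1,k)$, and we do not obtain one.
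Instead, we construct positions in which any move that fails to exhibit a vertex
cover either loses or allows the opponent to enter the solved game on $3k$ piles
at a position of large remoteness.

\section{Main results}

\subsection{Preliminaries}

Let $D$ be a finite nonempty set of positive integers, and put
\[
 p=\min D,\qquad q=\max D,\qquad r=n-p-q.
\]
The positions of $\NIM(n,D)$ are the vectors $x\in\Zge^n$. If $y\leq x$
coordinatewise and the two positions differ in exactly $d$ coordinates, we call
$x\to y$ a \emph{$d$-pseudomove}. It is a \emph{move} if $d\in D$. A position is
terminal when it has fewer than $p$ nonempty piles. Exact $\NIM(n,k)$ is
$\NIM(n,\{k\})$.

Let $\Pset$ and $\Nset$ be the sets of P- and N-positions. We have $R(x)=0$ for
terminal $x$, and otherwise
\begin{equation}\label{eq:R}
R(x)=\begin{cases}
1+\min\{R(y):x\to y\text{ is a move},\ y\in\Pset\},&x\in\Nset,\\
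1+\max\{R(y):x\to y\text{ is a move}\},&x\in\Pset.
\end{cases}
\end{equation}

We say that $D$ satisfies the \emph{gap condition} if any two consecutive elements
of $D$ differ by at most $p$. In that case,
\begin{equation}\label{eq:gap}
 \text{for every integer $a$ with $p\leq a<p+q$ there is $d\in D$ with
 $d\leq a<d+p$.}
\end{equation}
Under this condition the game is trivial for $n<p+q$: by~\eqref{eq:gap}, every
nonterminal position has a move to a terminal one. From now on we assume that
$r\geq0$.

\subsection{The Bouton matrix, rank, and capacity}

We identify a position with its \emph{Bouton matrix}, whose rows are the binary
expansions of the piles. Column $t\geq0$ contains the coefficients of $2^t$, so the
columns \emph{above} $t$ are the more significant ones. When a row decreases, its
highest changed digit goes from $1$ to $0$.

Following~\cite{GNPV26}, define the \emph{rank} of $x$ by
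\[
 b(x)=\min_{\substack{I\subseteq\{1,\dots,n\}\\|I|=r+1}}\ \bigvee_{i\in I}x_i,
\]
where $\vee$ is the bitwise OR. A pseudomove $x\to y$ is \emph{conservative} if
$b(y)=b(x)$. The \emph{capacity} $A(x)$ is the largest number of piles decreased by
a conservative pseudomove from $x$. Both parameters depend on the game only
through $r$.

\subsection{Main theorems}\label{ss:main}

\begin{theorem}\label{thm:formula}
Let $n\geq p+q$. The formula
\begin{equation}\label{eq:formula}
 R(x)=\begin{cases}2b(x),&A(x)<p,\\ 2b(x)+1,&A(x)\geq p,\end{cases}
\end{equation}
holds for all positions of $\NIM(n,D)$ if and only if $D$ satisfies the gap
condition and $n\leq p+2q$. Under these conditions, $x$ is a P-position if and only
if $A(x)<p$.
\end{theorem}

Call a sequence of spectra $D_1,D_2,\dots$ \emph{admissible} if $\min D_p=p$, every
$D_p$ satisfies the gap condition, and the elements of $D_p$ can be listed in unary
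in time polynomial in $p$. Examples are $D_p=\{p\}$, $D_p=\{p,2p\}$, and
$D_p=\{p,p+1,\dots,p^2\}$. In all algorithmic statements a position is given as the
list of its $n$ piles, written in binary.

\begin{theorem}\label{thm:complexity}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:easy} Given $n$, a spectrum $D$ satisfying the gap condition and
$n\leq p+2q$, and a position $x$ of $\NIM(n,D)$, one can compute in polynomial time
the value $R(x)$ and, if $x$ is nonterminal, an optimal move.
\item\label{it:hard} Fix any admissible sequence of spectra. For the games
$\NIM(p+2q+1,D_p)$, where $q=\max D_p$ and $p$ is part of the input, the following
problems are NP-hard: deciding whether $R(x)\leq B$ for a given integer $B$;
finding an optimal move; determining the winner of the conjunctive compound of two
positions.
\end{enumerate}
\end{theorem}

Taking $D_p=\{p\}$ gives the threshold for the exact game. The first half of the
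following statement is due to~\cite{GNPV26}.

\begin{corollary}\label{cor:exact}
For Exact $\NIM(n,k)$ with $k$ part of the input, the three problems of
Theorem~\ref{thm:complexity}\ref{it:hard} are solvable in polynomial time when
$n\leq3k$ and are NP-hard when $n=3k+1$.
\end{corollary}

Adding empty piles transfers the hardness to larger $n$, for example to $n=3k+s$
or $n=(3+s)k$ for every fixed integer $s\geq1$.

Theorem~\ref{thm:complexity} is proved in Section~\ref{sec:complexity}, and the
necessity of the conditions in Theorem~\ref{thm:formula} in
Section~\ref{ss:necessity}. Until Section~\ref{ss:necessity} we assume the gap
condition and $r\leq q$. Put $P_A=\{x:A(x)<p\}$. Sufficiency rests on four facts:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{f1} every move from a position of $P_A$ lowers the rank
(Lemma~\ref{lem:change});
\item\label{f2} no move to a position of $P_A$ lowers the rank
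(Lemma~\ref{lem:change});
\item\label{f3} every nonterminal position of $P_A$ has a move lowering the rank by
exactly one (Lemma~\ref{lem:P});
\item\label{f4} every position outside $P_A$ has a conservative move into $P_A$
(Lemma~\ref{lem:N}).
\end{enumerate}

Let us deduce~\eqref{eq:formula} from them by induction on the number of tokens.
A terminal position has at least $n-p+1\geq r+1$ empty piles and fewer than $p$
nonempty ones, so its rank is $0$ and it lies in $P_A$. Let $x\in P_A$ be
nonterminal. By~\ref{f1} and~\ref{f2}, every move $x\to y$ leaves $P_A$, and so
$R(y)=2b(y)+1\leq2b(x)-1$. By~\ref{f3} this bound is attained. Hence $x\in\Pset$ and
$R(x)=2b(x)$. If $x\notin P_A$, then by~\ref{f4} there is a move to a P-position of
remoteness $2b(x)$, and by~\ref{f2} there is no move to a P-position of smaller
remoteness. Hence $R(x)=2b(x)+1$.

\subsection{Normalization}

Fix an integer $\ld\geq0$. The following terms refer to $\ld$, which will normally
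be the rank of the position under discussion. A column is \emph{active} if $\ld$ has
digit $1$ in it. A row is \emph{marked} if it has a one in an inactive column, and
$E(x)$ denotes the set of marked rows of $x$. A row is \emph{short} at an active
column $t$ if it has zeros in column $t$ and in all inactive columns above $t$.

\begin{lemma}\label{lem:test}
We have $b(x)=\ld$ if and only if at least $r+1$ rows are unmarked and, at each
active column, at most $r$ rows are short. In that case the OR of any $r+1$ unmarked
rows equals $\ld$.
\end{lemma}
\begin{proof}
If the OR of some rows is less than $\ld$, then all of them are short at the highest
column where this OR differs from $\ld$. Conversely, rows that are all short at one
column have OR less than $\ld$. So the condition on short rows is equivalent to
$b(x)\geq\ld$. It remains to note that unmarked rows have OR at most $\ld$, and that
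rows whose OR equals $\ld$ are unmarked.
\end{proof}

A position is \emph{regular} if it has no marked rows and each active column contains
at most $r$ zeros. It is \emph{saturated} if it is regular and each active column
contains exactly $r$ zeros. By Lemma~\ref{lem:test}, the regular positions are
precisely the positions of rank $\ld$ without marked rows.

The \emph{normalization} $\bar u$ of a row $u$ is the largest unmarked number not
exceeding $u$. The map $u\mapsto\bar u$ is nondecreasing and fixes the unmarked rows.
If $u$ is marked, let $\ell$ be the highest inactive column in which it has a one.
Then $\bar u$ agrees with $u$ above $\ell$, and with $\ld$ in column $\ell$ and below.
Consequently, for every row $u$ and every active column $t$,
\begin{equation}\label{eq:short}
 u\text{ is short at }t\iff\bar u\text{ has a zero in column }t
 \iff\bar u\text{ is short at }t.
\end{equation}
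Write $C(x)=(\bar x_1,\dots,\bar x_n)$.

\begin{lemma}\label{lem:normal}
Let $b(x)=\ld$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{n1} Normalizing any set of rows preserves the rank. In particular, $C(x)$
is regular.
\item\label{n2} $|E(x)|\leq A(x)$ and $|E(x)|<p+q$.
\item\label{n3} Some saturated position $z\leq x$ differs from $x$ in exactly $A(x)$
rows.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~\ref{n1} follows from~\eqref{eq:short} and Lemma~\ref{lem:test}. Thus
$x\to C(x)$ is a conservative $|E(x)|$-pseudomove. Also $|E(x)|\leq n-r-1=p+q-1$,
which gives~\ref{n2}. For~\ref{n3}, make a conservative $A(x)$-pseudomove, normalize
the result, and replace ones by zeros in active columns until each has exactly $r$
zeros. The result is saturated and differs from $x$ in at least $A(x)$ rows. By the
definition of capacity, equality holds.
\end{proof}

\subsection{Rank changes after a move}

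This subsection and the next adapt the corresponding arguments of~\cite{GNPV26}.
By Lemma~\ref{lem:normal}\ref{n2},
\begin{equation}\label{eq:many}
 \text{a position of $P_A$ has at least $n-p+1=q+r+1$ unmarked rows.}
\end{equation}

\begin{lemma}\label{lem:change}
Let $x\to y$ be a move. If $x\in P_A$, then $b(y)<b(x)$. If $y\in P_A$, then
$b(y)\geq b(x)$.
\end{lemma}
\begin{proof}
At most $q$ rows change. If $x\in P_A$, then by~\eqref{eq:many} some $r+1$ unmarked
rows of $x$ are also rows of $y$. Their OR is $b(x)$, so $b(y)\leq b(x)$. Equality
would give $A(x)\geq p$. If $y\in P_A$, the same reasoning applied to the unmarked
rows of $y$ gives $b(x)\leq b(y)$.
\end{proof}

\subsection{An optimal move from a P-position}

\begin{lemma}\label{lem:P}
Every nonterminal $x\in P_A$ has a move $x\to y$ with $b(y)=b(x)-1$.
\end{lemma}
\begin{proof}
Let $\ld=b(x)$. If $\ld=0$, all nonempty piles are marked, so there are fewer than
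$p$ of them and $x$ is terminal. Thus $\ld>0$. Let $t$ be the lowest active column.
By~\eqref{eq:many} and Lemma~\ref{lem:test}, at least $q+1$ unmarked rows have a one
in column $t$, and it is their lowest one. Obtain $y$ by subtracting $1$ from $p$ of
these rows.

Take any $r+1$ rows. If none of them changed, their OR is still at least $\ld$.
Otherwise their new OR has ones in all columns below $t$. Above $t$ it agrees with
their old OR, which was at least $\ld$. So the new OR is at least
$2^{t+1}\lfloor\ld/2^{t+1}\rfloor+2^t-1=\ld-1$. Hence $b(y)\geq\ld-1$, and
Lemma~\ref{lem:change} gives equality.
\end{proof}

\subsection{An optimal move from an N-position}

\begin{lemma}\label{lem:N}
If $A(x)\geq p$, then there is a move $x\to y$ with $b(y)=b(x)$ and $A(y)<p$.
\end{lemma}

In the exact game every move changes $k\geq r$ rows, and these rows can supply all
the zeros needed to saturate a column. For a general spectrum we may have to change
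fewer than $r$ rows, and then the remaining capacity must be bounded in another way.
We first prove two auxiliary statements, both based on ideas from~\cite{GNPV26}.

\begin{proposition}\label{prop:rigid}
Let $b(y)=\ld$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{r1} Suppose that $y$ agrees with a saturated position in all columns
above $\beta$, where $\beta\geq-1$. Then no conservative pseudomove from $y$ changes
a column above $\beta$.
\item\label{r2} If $C(y)$ is saturated, then $A(y)=|E(y)|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $y\to w$ be conservative. For~\ref{r1}, suppose that the highest changed column
is $t>\beta$. Every change in this column is from $1$ to $0$. Thus $t$ is active and
$w$ has more than $r$ zeros in it. The inactive columns above $t$ are zero, so more
than $r$ rows of $w$ are short at $t$. This contradicts Lemma~\ref{lem:test}.

For~\ref{r2}, note that $C(w)\leq C(y)$ and that both positions have rank $\ld$.
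Part~\ref{r1} with $\beta=-1$ gives $C(w)=C(y)$. If row $i$ of $y$ is unmarked, then
$w_i\geq\bar w_i=\bar y_i=y_i$. So only marked rows can decrease, and
$A(y)\leq|E(y)|$. The reverse inequality is in Lemma~\ref{lem:normal}\ref{n2}.
\end{proof}

Next we describe how to carry out only a part of a pseudomove. Let $b(x)=\ld$, and let
$z\leq x$ be a regular position that differs from $x$ in $a$ rows. For each such row
$i$, let $h(i)$ be the highest column in which $x_i$ and $z_i$ differ. List these rows
as $i_1,\dots,i_a$ so that $h(i_1)\geq\dots\geq h(i_a)$. For $1\leq d\leq a$, put
$S_d=\{i_1,\dots,i_d\}$ and $\beta=h(i_d)$. The \emph{$d$-th truncation} of $x\to z$
is the following position $y$. If $i\notin S_d$, then $y_i=x_i$. If $i\in S_d$, then
$y_i$ agrees with $z_i$ in column $\beta$ and above, and with $\ld$ below $\beta$.

\begin{proposition}\label{prop:trunc}
For the $d$-th truncation $y$, the transition $x\to y$ is a conservative pseudomove
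that decreases exactly the rows of $S_d$. These rows are unmarked in $y$, and $y$
agrees with $z$ above column $\beta$.
\end{proposition}
\begin{proof}
If $i\in S_d$, then $h(i)\geq\beta$. So $y_i$ agrees with $x_i$ above $h(i)$ and has a
zero in column $h(i)$, where $x_i$ has a one. Hence $y_i<x_i$. The row $y_i$ is
unmarked because $z_i$ and $\ld$ are. If $i\notin S_d$, then $x_i$ agrees with $z_i$
above $\beta$, and its digit in column $\beta$ is at least that of $z_i$.

To check the rank we use Lemma~\ref{lem:test}. Unmarked rows of $x$ are unmarked in
$y$. In an active column $t\geq\beta$, every zero of $y$ is a zero of $z$, so there
are at most $r$ of them. In an active column $t<\beta$, the rows of $S_d$ have ones,
so every row of $y$ that is short at $t$ is also short at $t$ in $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:N}]
Let $\ld=b(x)$, and take a saturated $z\leq x$ as in Lemma~\ref{lem:normal}\ref{n3}.

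\emph{Case 1: $A(x)<p+q$.} By~\eqref{eq:gap}, choose $d\in D$ with
$d\leq A(x)<d+p$. Let $y$ be the $d$-th truncation of $x\to z$, and write $S=S_d$.
Then $x\to y$ is a conservative move, and it suffices to prove that
\begin{equation}\label{eq:add}
 A(x)\geq d+A(y).
\end{equation}
Take a saturated $w\leq y$ that differs from $y$ in a set $T$ of $A(y)$ rows. It
differs from $x$ exactly in the rows of $S\cup T$. We shall gain one more decreased
row for each element of $S\cap T$.

For $i\in S\cap T$, let $t(i)$ be the highest column in which $y_i$ and $w_i$ differ.
There $y_i$ has a one and $w_i$ has a zero. This column is active, since $y_i$ is
unmarked. Proposition~\ref{prop:rigid}\ref{r1} gives $t(i)\leq\beta\leq h(i)$. As
$y_i$ has a zero in column $h(i)$, we get $t(i)<h(i)$.

We now modify $w$ by processing the rows $i\in S\cap T$ one at a time, keeping $w$
saturated and $w\leq x$. At each step $w$ differs from $x$ in at most $A(x)<p+q$ rows,
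while column $t(i)$ of $w$ contains $n-r=p+q$ ones. So some row $j$ with $w_j=x_j$ has
a one in this column. Exchange the digits of rows $i$ and $j$ in column $t(i)$. Column
sums do not change, so $w$ remains saturated. Row $i$ remains smaller than $x_i$
because $t(i)<h(i)$, and row $j$ becomes smaller than $x_j$. The other rows of
$S\cap T$ are not affected.

At the end $w$ differs from $x$ in $|S\cup T|+|S\cap T|=d+A(y)$ rows. This
proves~\eqref{eq:add}.

\emph{Case 2: $A(x)\geq p+q$.} Here we follow the approach of~\cite{GNPV26}. We first
find a conservative move $x\to y'$ that decreases a set $S$ of exactly $q$ rows, such
that these rows are unmarked in $y'$ and $|E(y')|<p$.

If $|E(x)|\geq q$, normalize $q$ marked rows. Fewer than $p$ marked rows remain, by
Lemma~\ref{lem:normal}\ref{n2}. Suppose that $|E(x)|<q$. Since $z$ has no marked rows,
$z\leq C(x)$. Consider $C(x)$, followed by the successive truncations of $C(x)\to z$.
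All these positions are regular. They differ from $x$ in the sets of rows
$E(x),\ E(x)\cup S_1,\ E(x)\cup S_2,\dots$, whose sizes grow in steps of at most one
from $|E(x)|<q$ to $A(x)>q$. One of the sets has size $q$, and we take the
corresponding position as $y'$.

Consider an active column, and let $\zeta\leq r$ be its number of zeros in $C(y')$.
The rows of $S$ are the same in $y'$ and $C(y')$, so they contain at least
$q-\zeta\geq r-\zeta$ ones in this column. Replace $r-\zeta$ of these ones by zeros.
Doing this in every active column turns $y'$ into a position $y$ that still differs
from $x$ exactly in $S$. We have $E(y)=E(y')$, and $C(y)$ is saturated. Thus
$b(y)=\ld$ by~\eqref{eq:short} and Lemma~\ref{lem:test}, and $A(y)=|E(y)|<p$ by
Proposition~\ref{prop:rigid}\ref{r2}.
\end{proof}

\subsection{Necessity of the conditions}\label{ss:necessity}

Now let $D$ be arbitrary and $r\geq0$. The next lemma completes the proof of
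Theorem~\ref{thm:formula}.

\begin{lemma}
If $D$ violates the gap condition, or if $r>q$, then~\eqref{eq:formula} fails at some
position.
\end{lemma}
\begin{proof}
Let $d<d'$ be consecutive elements of $D$ with $d'>d+p$. Take $d+p$ piles of size $1$
and leave the others empty. More than $r$ piles are empty, so the rank is $0$
and~\eqref{eq:formula} gives a value at most $1$. But a move can decrease at most $d$
piles, so it leaves at least $p$ nonempty ones. Hence the remoteness is at least $2$.

Now let $r>q$. Let $x$ consist of $r-q-1$ empty piles, $q+2$ piles of size $1$, and
$p+q-1$ piles of size $2$. Then $b(x)=1$, so~\eqref{eq:formula} gives a value at most
$3$. Observe that a position with at least $p+q$ nonempty piles has remoteness at least
$2$. After any move $x\to y$ there remain at least $p+q+1$ nonempty piles and at least
$2p+q$ tokens. From $y$, take one token from each of $p$ piles, using piles of size $2$
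as far as possible. Either no pile is emptied, or the resulting position has at least
$p+q$ tokens and no pile of size $2$. In both cases it has at least $p+q$ nonempty
piles. Thus $R(y)\geq2$, and $y$ has a move to a position of remoteness at least $2$.
By~\eqref{eq:R}, the latter rules out $R(y)=2$. So $R(y)\geq3$ for every move $x\to y$,
and $R(x)\geq4$.
\end{proof}

\section{Complexity issues}\label{sec:complexity}

\subsection[At most p+2q piles]{At most \boldmath $p+2q$ piles}

We use the greedy algorithm of~\cite[Lemma~3.1 and the proof of Theorem~3.3]{GNPV26}.
Given $0\leq r\leq k$ and a position with $2k+r$ piles, it computes in polynomial time
the rank and a conservative pseudomove that decreases the largest possible number of
piles.

\begin{proof}[Proof of Theorem~\ref{thm:complexity}\ref{it:easy}]
The case $r<0$ is trivial, so let $r\geq0$ and $\ld=b(x)$. Choose $L$ with all
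$x_i<2^L$, and obtain $x^+$ from $x$ by appending $n+r$ piles of size $2^L$. Keep the
same value of $r$. Then $x^+$ has $2n+r$ piles, so the greedy algorithm applies with
$k=n$. Clearly $b(x^+)=\ld$.

Appending $n+r$ copies of $\ld$ to the position $z$ of Lemma~\ref{lem:normal}\ref{n3}
gives a regular position. Hence $A(x^+)\geq A(x)+n+r$. Now take the pseudomove from
$x^+$ found by the algorithm, normalize its result, and delete the appended rows. We
obtain a regular position that is at most $x$ and differs from $x$ in at least
$A(x^+)-n-r\geq A(x)$ rows, hence in exactly $A(x)$ rows.

So we know $b(x)$, $A(x)$, and a conservative $A(x)$-pseudomove.
Formula~\eqref{eq:formula} gives $R(x)$. The moves in Lemmas~\ref{lem:P}
and~\ref{lem:N} are optimal, and they are built from these data by polynomially many
operations on digits.
\end{proof}

\subsection{One more pile}

Fix an admissible sequence of spectra. We reduce from Vertex Cover, which is
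NP-complete~\cite{Karp}. An instance is a simple graph $G$ with vertex set $V$ and an
integer $g$ with $1\leq g\leq|V|$. The question is whether some set of at most $g$
vertices meets every edge. Let $v=|V|$, and number the edges $0,1,\dots,m-1$. Put
\[
 L=v+m,\qquad \ld=2^L-1,\qquad p=L+1,\qquad D=D_p,\qquad q=\max D,\qquad n=p+2q+1.
\]
Note that $g\leq v<p\leq q$. Column $e<m$ is assigned to edge $e$. The columns
$m,\dots,L-1$ are assigned bijectively to the vertices, and $c(u)$ denotes the column of
vertex $u$. The position $x$ of $\NIM(n,D)$ consists of
\begin{itemize}
\item a \emph{vertex pile} of size $x_u=\ld-\sum_{e\ni u}2^e$ for each $u\in V$;
\item $p+q+1+g-v$ \emph{full piles} of size $\ld$;
\item $q-g$ \emph{heavy piles} of size $2^L$.
\end{itemize}
There are $n$ piles in all, and $x$ can be constructed in polynomial time. We identify
vertices with their piles. Since $c(u)\geq m$, we have
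\begin{equation}\label{eq:repair}
 x_u>\ld-2^{c(u)}\geq0\qquad(u\in V).
\end{equation}
We shall prove that $R(x)\leq2\ld+1$ if and only if $G$ has a vertex cover of size at
most $g$.

If a position $w$ of $\NIM(n,D)$ has an empty pile, let $w^\circ$ be obtained by
deleting one such pile. Then $R(w)=R(w^\circ)$, and Theorem~\ref{thm:formula} applies
to $w^\circ$ with $r=q$. All ranks and capacities below are taken with $r=q$.

\begin{lemma}\label{lem:lower}
Let $w$ be a position of $\NIM(n,D)$ with an empty pile. Suppose that, for each $t<L$,
at most $q+1$ of the piles smaller than $2^L$ have a zero in column $t$. Then
$R(w)\geq2\ld$.
\end{lemma}
\begin{proof}
If $q+1$ piles of $w^\circ$ had OR less than $\ld$, they would all be smaller than $2^L$
and would share a zero in some column $t<L$. Together with the deleted pile, they would
violate the hypothesis. So $b(w^\circ)\geq\ld$, and~\eqref{eq:formula} gives the claim.
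\end{proof}

\begin{lemma}\label{lem:yes}
If $G$ has a vertex cover of size at most $g$, then $x$ has a move to a P-position of
remoteness $2\ld$.
\end{lemma}
\begin{proof}
Enlarge the cover to exactly $g$ vertices. Obtain $y$ by emptying these $g$ vertex piles
and the $q-g$ heavy piles. The position $y^\circ$ has $q-1$ empty piles, and all its
piles are at most $\ld$. Its nonempty piles have no zero in a vertex column. They have
at most one zero in each edge column, because an end of that edge was emptied. Thus
$y^\circ$ is regular, and $b(y^\circ)=\ld$.

Let $y^\circ\to w$ be a conservative pseudomove. All piles of $w$ are at most $\ld$, so
$w$ is regular. The $q-1$ empty piles of $y^\circ$ contribute $q-1$ zeros to every
column. Hence the remaining rows of $w$ contain at most one zero in each of the columns
$0,\dots,L-1$. Every decreased row is less than $\ld$, so it contains one of these zeros.
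Therefore $A(y^\circ)\leq L<p$, and~\eqref{eq:formula} gives $R(y)=2\ld$.
\end{proof}

The converse must also cover moves that leave all $n$ piles nonempty. For the resulting
positions we have no formula, and we bound their remoteness by exhibiting a reply.

\begin{lemma}\label{lem:no}
Let $x\to y$ be a move that decreases the set $S$ of piles. If $y$ is a P-position and
$R(y)\leq2\ld$, then $S\cap V$ is a vertex cover of $G$ of size at most $g$. Moreover,
$|S|=q$, the set $S$ contains all heavy piles, and all piles of $S$ are empty in $y$.
\end{lemma}
\begin{proof}
By~\eqref{eq:R}, every move from $y$ leads to a position of remoteness less than $2\ld$.

We define a $(p-1)$-pseudomove $y\to w$ that does not touch $S$. Decrease every vertex
pile $u\notin S$ to $\ld-2^{c(u)}$, which is possible by~\eqref{eq:repair}. For each
column $t<L$ not of the form $c(u)$ with $u\notin S$, decrease a separate full pile
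outside $S$ to $\ld-2^t$. This uses exactly $L=p-1$ piles. There are $p+q+1+g$ vertex
and full piles, and more than $p$ of them lie outside $S$. So there are enough full
piles, and at least one full pile outside $S$ is left untouched. In $w$, the piles
outside $S$ that are smaller than $2^L$ contain exactly one zero in each column $t<L$.

In each of the following cases we decrease one further pile.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Some pile of $S$ is nonempty in $y$. Empty it.
\item All piles of $S$ are empty in $y$, and some heavy pile is outside $S$. Decrease it
to $\ld$.
\item All piles of $S$ are empty in $y$, and $|S|<q$. Empty an untouched full pile.
\end{enumerate}
This completes a move from $y$, since exactly $p$ piles are decreased. The resulting
position has an empty pile. Among its piles smaller than $2^L$, each column $t<L$ has at
most $|S|+1\leq q+1$ zeros in cases (1) and (2), and at most $|S|+2\leq q+1$ zeros in
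case (3). By Lemma~\ref{lem:lower}, its remoteness is at least $2\ld$, a contradiction.

So none of the three cases occurs. This proves the last assertion of the lemma, which
implies $|S\cap V|\leq g$. Suppose that an edge $e$ has no end in $S$. In $y^\circ$, its
two ends and the $q-1$ empty piles all have a zero in column $e$, and they are at most
$\ld$. Hence $b(y^\circ)<\ld$. Every full pile outside $S$ exceeds $b(y^\circ)$, so it
is marked with respect to this rank. There are at least $n-q-v=p+q+1-v>p$ such piles.
Lemma~\ref{lem:normal}\ref{n2} gives $A(y^\circ)\geq p$. Then $y$ is an N-position by
Theorem~\ref{thm:formula}, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}\ref{it:hard}]
From $x$ one can empty $q$ piles that include all the vertex piles. By
Lemma~\ref{lem:lower}, the result has remoteness at least $2\ld$. So if $x$ is a
P-position, the even number $R(x)$ is at least $2\ld+2$. It follows from~\eqref{eq:R}
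that $R(x)\leq2\ld+1$ if and only if $x$ has a move to a P-position of remoteness at
most $2\ld$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, this happens if and only if $G$
has a vertex cover of size at most $g$. Taking $B=2\ld+1$ proves the first claim.

If such a cover exists, every optimal move from $x$ leads to a P-position of remoteness
at most $2\ld$. By Lemma~\ref{lem:no}, the vertex piles it decreases form a cover of
size at most $g$. Thus the instance can be decided by computing one optimal move and
testing its vertex piles. This proves the second claim.

Finally, let $x'$ consist of $p+q$ piles of size $\ld+1$ and $q+1$ empty piles. Then
$(x')^\circ$ is saturated with respect to $\ld+1$, so its capacity is $0$ by
Proposition~\ref{prop:rigid}\ref{r2}. Hence $R(x')=2\ld+2$. The conjunctive compound of
$x$ and $x'$ has remoteness $\min\{R(x),2\ld+2\}$. By the first paragraph, this number
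is odd exactly when the cover exists.
\end{proof}

For example, let $D_p=\{p\}$, let $G$ be the path on three vertices, and let $g=1$. Then
$L=5$, and we obtain a position of Exact $\NIM(19,6)$ with vertex piles $30,28,29$,
eleven piles of size $31$, and five piles of size $32$. Its remoteness is $63$. The only
optimal move empties the five piles of size $32$ and the pile of size $28$, which is the
middle vertex of the path.

\section*{Conclusion}

Among symmetric games with $n\geq p+q$, rank and capacity give the remoteness
by~\eqref{eq:formula} exactly when the spectrum satisfies the gap condition and
$n\leq p+2q$. With one more pile, computing the remoteness is NP-hard for every
admissible sequence of spectra. In particular, unless $\mathsf P=\mathsf{NP}$, the bound
$n\leq3k$ is the exact limit for computing the remoteness and optimal moves of Exact
$\NIM(n,k)$ in polynomial time when $k$ is part of the input.

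Two questions remain open. First, our reduction does not determine the outcome of $x$
when the graph has no small cover. It proves hardness of finding the winner for a
conjunctive compound of two positions, but not for a single position. Is recognizing the
P-positions of Exact $\NIM(3k+1,k)$ also NP-hard? Second, the reduction needs $k$ to
grow. It does not exclude an efficient solution of an individual game such as Exact
$\NIM(7,2)$, although by Theorem~\ref{thm:formula} the remoteness of that game is not
given by~\eqref{eq:formula}.

\end{document}
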